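\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The second phase transition line via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, Jitomirskaya and Zhou showed that on the line $\lambda=e^{\beta(\alpha)}$
the almost Mathieu operator is purely singular continuous for one dense set of
frequencies, and a.e. pure point for another. We give a short elementary proof,
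with explicit frequencies and phases. Both parts come from one Gordon-type
inequality and an approximate Chambers formula.
\end{abstract}

\maketitle

\section{Main results}

A sharp transition theorem compares two exponential rates, and it is silent when
they are equal. The outcome then depends on subexponential terms that the proofs
on either side discard. This note treats such a case for the almost Mathieu
operator
\begin{equation}\label{amo}
(H_{\lambda,\alpha,\theta}u)(y)=u(y+1)+u(y-1)+2\lambda\cos 2\pi(\theta+y\alpha)\,u(y)
\end{equation}
on $\ell^2(\Z)$, with coupling $\lambda>1$, irrational frequency $\alpha\in(0,1)$
and phase $\theta\in\R$.

Aubry and Andr\'e \cite{AA} predicted point spectrum for $\lambda>1$.
Jitomirskaya \cite{J99} proved this for Diophantine $\alpha$ and a.e. $\theta$,
while Avron and Simon \cite{AS}, using Gordon's lemma \cite{G}, had shown that it
fails for very Liouville $\alpha$. The two rates that compete here are the
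Lyapunov exponent, which equals $\ln\lambda$ on the spectrum \cite{BJ}, and
$$\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n},$$
where $p_n/q_n$ are the convergents of $\alpha=[a_1,a_2,\dots]$. The following
was proved by Avila, You and Zhou \cite{AYZ}, and with an explicit set of phases
by Jitomirskaya and Liu \cite{JL18}. We quote it only as background.

\begin{Theorem}\label{known}
Let $\lambda>1$.
\begin{enumerate}
\item For $\ln\lambda<\beta(\alpha)$ and every $\theta$, the spectrum of
$H_{\lambda,\alpha,\theta}$ is purely singular continuous.
\item For $\ln\lambda>\beta(\alpha)$ and a.e. $\theta$, it is pure point and the
eigenfunctions decay exponentially.
\end{enumerate}
\end{Theorem}

The threshold for each individual phase was recently found by Jitomirskaya and
Liu \cite{JL26} and by He, Wang and You \cite{HWY}. Their theorems also leave out
the case of equality. On the line $\ln\lambda=\beta(\alpha)$, Avila, Jitomirskaya
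and Zhou \cite[Theorem 1.2]{AJZ} showed that each of the two spectral types occurs
for a dense set of frequencies. We prove their theorem in an explicit form.

Fix $0<\beta<\infty$, and let $N_0=N_0(\beta)$ be the integer chosen in
\eqref{N0} below. For each choice of sign, let $\F_\pm$ be the set of all $\alpha$
such that, for some $N\geq N_0$,
\begin{equation}\label{freq}
a_{N+1}=100^{q_N},\qquad
a_{n+1}=\big\lceil e^{(\beta\pm 1/n)q_n}\big\rceil\quad\text{for all } n>N .
\end{equation}

\begin{Theorem}\label{main}
Let $0<\beta<\infty$ and $\lambda=e^\beta$. The sets $\F_+$ and $\F_-$ are dense
in $(0,1)$, and $\beta(\alpha)=\beta$ on both.
\begin{enumerate}
\item If $\alpha\in\F_+$, the spectrum of $H_{\lambda,\alpha,\theta}$ is purely
singular continuous for every $\theta$.
\item If $\alpha\in\F_-$, the spectrum of $H_{\lambda,\alpha,\theta}$ is pure
point for a.e. $\theta$, namely whenever
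\begin{equation}\label{phase}
\operatorname{dist}(2q_n\theta,\Z)\geq n^{-2}\quad\text{for all large } n.
\end{equation}
\end{enumerate}
\end{Theorem}

Here is the mechanism. Let $q=q_n$ and $\delta=q_n\alpha-p_n$, and consider the
trace of the transfer matrix across a block of $q$ sites. By Chambers' formula,
moving the block by $q$ sites typically changes the trace by about
$q|\delta|\lambda^q$. For $\F_+$ this quantity is tiny, and Gordon's argument
excludes eigenvalues. For $\F_-$ it is large. We show that if a solution is almost
locally maximal at some site, then the trace is much smaller than
$q|\delta|\lambda^q$ for every block that has this site well inside. Two separated
sites of this kind would give two such blocks differing by a multiple of $q$,
which is impossible unless they are very far apart. This forces decay.

\begin{Remark}
\begin{enumerate}
\item The proof of part (2) in \cite{AJZ} combines Diophantine localization with
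the exact decay rate \cite{J99}, Aubry duality in both directions, and KAM theory
for Liouville frequencies \cite{AFK,HY}. Yang \cite{Y} took a similar route for
the extended Harper's model. We use none of these tools, nor Lagrange
interpolation, nor the formula of \cite{BJ}. The only spectral results we import
are the two classical ones stated in Theorem \ref{classical}.
\item Letting $(\ln q_{n+1})/q_n$ approach $\beta$ from above or from below is
the idea of \cite{AJZ}. Our frequencies differ from theirs in being exponentially
Liouville at every large scale. The proof relies on this, so it does not recover
Theorem \ref{known} for general $\alpha$.
\item Lemma \ref{gordon} is a variant of the Cayley--Hamilton form of Gordon's
argument; see the survey \cite{D}. Section \ref{sc} is essentially the sharp
Gordon argument of \cite{AYZ}, arranged as in \cite[Lemma 4.3]{HWY}. Lemma
\ref{chambers} is the usual proof of Chambers' formula \cite{C} with an error
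term; for related analyses of the trace see \cite{Sh,JM,JZ}. Obtaining decay from
the repulsion of singular sites is the strategy of \cite{J99}, and our peaks
resemble the local maxima of \cite{JL18}. To our knowledge, the new point is that
Gordon's identity yields this repulsion once the block is allowed to slide.
\end{enumerate}
\end{Remark}

\section{Preliminaries}

Throughout, $\lambda=e^\beta>1$ is fixed, and $\|x\|_\T=\operatorname{dist}(x,\Z)$.
Vectors carry the Euclidean norm and matrices the operator norm.

\subsection{Continued fractions}
Put $\delta_n=q_n\alpha-p_n$. Recall that $q_{n+1}=a_{n+1}q_n+q_{n-1}$ and that,
for $n\geq2$,
\begin{equation}\label{cf}
\frac1{2q_{n+1}}\leq|\delta_n|\leq\frac1{q_{n+1}},\qquad
\|k\alpha\|_\T\geq\frac1{2q_n}\quad(0<|k|<q_n).
\end{equation}
Also $q_n\geq 2^{(n-1)/2}$, so $q_n$ eventually exceeds every power of $n$. We
use this without further comment. Choose $N_0\geq2$ so that, whenever $n\geq N_0$
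and $q\geq2^{(n-1)/2}$,
\begin{equation}\label{N0}
\begin{gathered}
1/n\leq\beta/2,\qquad 4(n+1)^4\leq q,\\
4\pi q^2\,49^q\leq100^q,\qquad 4\pi q^2e^{2q/n^4}\leq e^{\beta q/2}.
\end{gathered}
\end{equation}

Since $q_n$ depends only on $a_1,\dots,a_n$, the rule \eqref{freq} extends any
initial segment $a_1,\dots,a_N$ with $N\geq N_0$. Hence $\F_\pm$ is dense. For
$\alpha\in\F_\pm$ and $n>N$ we have
$$q_ne^{(\beta\pm1/n)q_n}\leq q_{n+1}\leq 3q_ne^{(\beta\pm1/n)q_n}.$$
Therefore $\beta(\alpha)=\beta$, and
\begin{equation}\label{size}
q_{n+1}\geq e^{\beta q_n/2},\qquad
\tfrac16\,e^{\mp q_n/n}\leq q_n|\delta_n|\lambda^{q_n}\leq e^{\mp q_n/n}.
\end{equation}

\subsection{Transfer matrices, generalized eigenvalues}
Let $E$ be real with $|E|\leq2+2\lambda$, and set $A_0=I$,
$$S(x)=\begin{pmatrix}E-2\lambda\cos2\pi x&-1\\1&0\end{pmatrix},\qquad
A_k(x)=S(x+(k-1)\alpha)\cdots S(x).$$
If $u$ solves the difference equation $H_{\lambda,\alpha,\theta}u=Eu$, the vectors
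$U(y)=(u(y),u(y-1))^{T}$ satisfy
$$U(y+k)=A_k(\theta+y\alpha)U(y).$$
In particular, $U$ never vanishes unless $u=0$. We call $E$ a \emph{generalized
eigenvalue} if for some $\theta$ there is a nonzero polynomially bounded solution.

\begin{Theorem}\label{classical}
Let $\lambda>1$, let $\alpha$ be irrational and let $\theta\in\R$.
\begin{enumerate}
\item The spectral measures of $H_{\lambda,\alpha,\theta}$ are carried by the set
of $E$ for which $H_{\lambda,\alpha,\theta}u=Eu$ has a nonzero polynomially
bounded solution.
\item $H_{\lambda,\alpha,\theta}$ has no absolutely continuous spectrum.
\end{enumerate}
\end{Theorem}

Part (1) is Schnol's theorem \cite{B}. Part (2) follows for a.e. $\theta$ from
Herman's lower bound $\ln\lambda$ for the Lyapunov exponent \cite{H} and the
Ishii--Pastur theorem \cite{P}. It then holds for all $\theta$, because the
absolutely continuous spectrum does not depend on $\theta$ \cite{LS}.

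Define
$$K_n=\max_{0\leq k\leq q_n}\ \max_{x\in\R}\ \lambda^{-k}\|A_k(x)\|,\qquad
\varepsilon_n=2\pi q_n|\delta_n|K_n,\qquad t_n(x)=\tr A_{q_n}(x).$$
These do not depend on $\theta$. Since $\|S(x)\|\leq4\lambda+3\leq 7\lambda$, we
have $1\leq K_n\leq7^{q_n}$. When $n\geq2$ is fixed we drop the index and write
$p,q,\delta,K,\varepsilon,t$.

The entries of $A_k$ are trigonometric polynomials of degree at most $k$.
Bernstein's inequality $\max|f'|\leq2\pi k\max|f|$ for such polynomials, applied
to $f(x)=\langle A_k(x)v,w\rangle$ with unit vectors $v,w$, gives
\begin{equation}\label{bern}
\|A_k(x\pm\delta)-A_k(x)\|\leq\varepsilon\lambda^k\qquad(0\leq k\leq q).
\end{equation}
The same bound holds for the inverses. Indeed, $A^{-1}=J^{-1}A^TJ$ for all
$A\in \mathrm{SL}(2,\R)$, where $J$ is the rotation by $\pi/2$.

\subsection{Two estimates for the trace}

\begin{Lemma}\label{gordon}
For any $\theta$, any solution $u$, and any integers $m\leq y\leq m+q$,
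\begin{multline*}
\|U(y+q)+U(y-q)-t(\theta+m\alpha)U(y)\|\\
\leq\varepsilon\big(\lambda^{y-m}\|U(m+q)\|+\lambda^{m+q-y}\|U(m)\|\big).
\end{multline*}
\end{Lemma}

\begin{proof}
Let $P=A_{y-m}(\theta+m\alpha)$ and $Q=A_{m+q-y}(\theta+y\alpha)$. Then
$PU(m)=U(y)$, $QU(y)=U(m+q)$, and $\tr PQ=\tr QP=t(\theta+m\alpha)$. The
Cayley--Hamilton theorem for $PQ$ gives
$$t(\theta+m\alpha)U(y)=PQU(y)+Q^{-1}P^{-1}U(y)=PU(m+q)+Q^{-1}U(m).$$
On the other hand, $q\alpha\equiv\delta$ modulo $1$, so
\begin{align*}
U(y+q)&=A_{y-m}(\theta+m\alpha+\delta)\,U(m+q),\\
U(y-q)&=A_{m+q-y}(\theta+y\alpha-\delta)^{-1}\,U(m).
\end{align*}
Subtract and use \eqref{bern}.
\end{proof}

\begin{Lemma}\label{chambers}
There is a real constant $c$ such that
$$\lambda^{-q}t(x)=c-2\cos2\pi qx+r(x),\qquad
|r|\leq2q\varepsilon,\quad |r'|\leq4\pi q^2\varepsilon.$$
\end{Lemma}

\begin{proof}
By cyclicity of the trace,
$$t(x+\alpha)-t(x)=\tr\big[(S(x+\delta)-S(x))\,A_{q-1}(x+\alpha)\big].$$
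Only one entry of $S(x+\delta)-S(x)$ can be nonzero, and its modulus is at most
$4\pi\lambda|\delta|$. Thus $|t(x+\alpha)-t(x)|\leq2\varepsilon\lambda^q/q$. For
$0<|k|<q$ we have $|e^{2\pi ik\alpha}-1|\geq4\|k\alpha\|_\T\geq2/q$ by
\eqref{cf}, so the Fourier coefficients of $t$ satisfy
$|\hat t(k)|\leq\varepsilon\lambda^q$.

The top coefficients are read off from the product defining $A_q$:
$$\hat t(\pm q)=(-\lambda)^qe^{\pm\pi iq(q-1)\alpha}
=-\lambda^qe^{\pm\pi i(q-1)\delta}.$$
Here we used that $q+(q-1)p$ is odd, as $p$ and $q$ are coprime. These
coefficients differ from $-\lambda^q$ by at most
$\pi q|\delta|\lambda^q\leq\varepsilon\lambda^q$. So with $c=\lambda^{-q}\hat t(0)$,
the remainder $r$ is a sum of $2q$ terms $\hat r(k)e^{2\pi ikx}$ with
$0<|k|\leq q$ and $|\hat r(k)|\leq\varepsilon$. Both bounds follow.
\end{proof}

\subsection{Growth of the transfer matrices}
The two lemmas let us pass a bound on $K_n$ from one scale to the next.

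\begin{Lemma}\label{step}
If $E$ is a generalized eigenvalue and $q_{n+1}\geq4\pi q_n^2K_n^2$, then
$K_{n+1}\leq e^{4q_{n+1}/q_n}$.
\end{Lemma}

\begin{proof}
The hypothesis gives $2qK\varepsilon\leq1$. Hence
$|t-c\lambda^q|\leq3\lambda^q$ by Lemma \ref{chambers}. For $m=y$, the right side
in Lemma \ref{gordon} is at most
$2K\varepsilon\lambda^q\|U(y)\|\leq\lambda^q\|U(y)\|$. So for every phase, every
solution and every $y$,
\begin{equation}\label{rec}
\|U(y+q)+U(y-q)-c\lambda^qU(y)\|\leq4\lambda^q\|U(y)\|.
\end{equation}
Suppose that $|c|\geq7$. Then $\max_\pm\|U(y\pm q)\|\geq\frac32\|U(y)\|$ for all
$y$. Iterating, we get $\max_{|y|\leq jq}\|U(y)\|\geq(3/2)^j\|U(0)\|$ for all
$j\geq1$, so no nonzero solution is polynomially bounded. This is contrary to
the hypothesis.

Thus $|c|<7$, and \eqref{rec} gives
$$\|U(y+q)\|\leq11\lambda^q\|U(y)\|+\|U(y-q)\|.$$
Starting from $\|U(q)\|\leq K\lambda^q\|U(0)\|$, we obtain by induction
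$\|U(jq)\|\leq K(12\lambda^q)^j\|U(0)\|$ for all $j\geq0$. The phase and $U(0)$
are arbitrary, so $\|A_{jq}(x)\|\leq K(12\lambda^q)^j$ for all $x$. Writing
$k=jq+s$ with $0\leq s<q$, we conclude that
$\|A_k(x)\|\leq K^2\,12^{k/q}\lambda^k$ for all $k\geq0$. Finally,
$K^2\leq q_{n+1}/q\leq e^{q_{n+1}/q}$ and $12<e^3$.
\end{proof}

\begin{Proposition}\label{growth}
If $\alpha\in\F_\pm$ and $E$ is a generalized eigenvalue, then
$K_n\leq e^{q_n/n^4}$ for all $n>N$.
\end{Proposition}

\begin{proof}
By \eqref{N0}, Lemma \ref{step} applies at $n=N$, since $K_N\leq7^{q_N}$ and
$q_{N+1}\geq100^{q_N}$. It also applies at any $n>N$ for which
$K_n\leq e^{q_n/n^4}$, since $q_{n+1}\geq e^{\beta q_n/2}$. In each case it gives
$K_{n+1}\leq e^{4q_{n+1}/q_n}\leq e^{q_{n+1}/(n+1)^4}$, and the claim follows by
induction.
\end{proof}

\section{Singular continuous spectrum}\label{sc}

\begin{Proposition}\label{noev}
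If $\alpha\in\F_+$, then $H_{\lambda,\alpha,\theta}$ has no eigenvalues for any
$\theta$.
\end{Proposition}

\begin{proof}
Suppose that $u\in\ell^2(\Z)$ is an eigenfunction. Then $U(0)\neq0$, and
$U(y)\to0$ as $|y|\to\infty$. By \eqref{size} and Proposition \ref{growth},
$$\varepsilon_n\lambda^{q_n}\leq2\pi e^{q_n/n^4-q_n/n}\to0.$$
Apply Lemma \ref{gordon} with $m=0$, first at $y=0$ and then at $y=q_n$. Since
$U$ is bounded, we get
$$U(q_n)+U(-q_n)-t_n(\theta)U(0)\to0,\qquad
U(2q_n)+U(0)-t_n(\theta)U(q_n)\to0.$$
The first relation forces $t_n(\theta)\to0$. The second then gives $U(0)=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Combine Proposition \ref{noev} with Theorem \ref{classical}(2).
\end{proof}

\section{Pure point spectrum}

We deduce the second part from a decay estimate.

\begin{Theorem}\label{decay}
Let $\alpha\in\F_-$, let $\theta$ satisfy \eqref{phase}, and let
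$|E|\leq2+2\lambda$. Every nonzero polynomially bounded solution of
$H_{\lambda,\alpha,\theta}u=Eu$ obeys $|u(y)|\leq e^{-|y|^\gamma}$ for each
$\gamma\in(0,1)$ and all sufficiently large $|y|$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The set of $\theta\in[0,1)$ with $\|2q_n\theta\|_\T<n^{-2}$ has measure at most
$2n^{-2}$. By the Borel--Cantelli lemma, \eqref{phase} holds for a.e. $\theta$.
For such $\theta$, Theorems \ref{classical}(1) and \ref{decay} show that the
spectral measures are carried by the set of eigenvalues, which is countable.
\end{proof}

From now on $\alpha,\theta,E,u$ are as in Theorem \ref{decay}, and we fix $C$ with
$\|U(y)\|\leq C(1+|y|)^C$ for all $y$.

\begin{Definition}
An integer $y$ is an \emph{$n$-peak} if $\|U(k)\|\leq e^{q_n/n^4}\|U(y)\|$ whenever
$|k-y|\leq q_n$.
\end{Definition}

By the polynomial bound, $0$ is an $n$-peak for all large $n$. Put
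$$D_n=\Big\lceil\frac{q_n}{n^3}\Big\rceil,\qquad R_n=\frac{q_{n+1}}{5n^2}.$$

\begin{Lemma}\label{peaks}
For all large $n$, there is no $n$-peak $y$ with $2D_n\leq|y|\leq R_n$.
\end{Lemma}

\begin{proof}
Write $D=D_n$ and $R=R_n$. If the claim fails at a large $n$, then, counting the
origin, there are two $n$-peaks $y_1,y_2\in[-R,R]$ with $y_2-y_1\geq2D$. Let
$$J_i=[\,y_i-q+D,\ y_i-D\,]\cap\Z,\qquad i=1,2.$$

\smallskip
\noindent\textbf{Step 1: the trace is small on $J_1$ and $J_2$.}
Apply Lemma \ref{gordon} with $y=y_i$ and $m\in J_i$. Both exponents $y-m$ and
$m+q-y$ are at most $q-D$, and the sites $y\pm q$, $m$, $m+q$ all lie within
distance $q$ of the peak $y$. Dividing by $\|U(y)\|$, we get
$$|t(\theta+m\alpha)|\leq2e^{q/n^4}\big(1+\varepsilon\lambda^{q-D}\big).$$
Now $q|\delta|\lambda^q\geq\frac16e^{q/n}$ by \eqref{size}, and
$\varepsilon\leq2\pi q|\delta|e^{q/n^4}$ by Proposition \ref{growth}. Hence, for
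large $n$ and all $m\in J_1\cup J_2$,
\begin{equation}\label{small}
\frac{|t(\theta+m\alpha)|}{q|\delta|\lambda^q}
\leq12\,e^{q/n^4-q/n}+4\pi\,e^{2q/n^4-\beta q/n^3}<\frac1{2n^2}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: two of these blocks differ by a multiple of $q$.}
The differences $m_2-m_1$ with $m_i\in J_i$ fill the integer interval with center
$y_2-y_1$ and radius $q-2D$. Its length is $2q-4D\geq q$, and its right endpoint
is at least $q$. So we can choose $m_i\in J_i$ with $m_2-m_1=\ell q$ for some
integer $\ell\geq1$. Set $x_1=\theta+m_1\alpha$ and $x_2=x_1+\ell\delta$, so that
$x_2\equiv\theta+m_2\alpha$ modulo $1$.

\smallskip
\noindent\textbf{Step 3: the trace is steep between $x_1$ and $x_2$.}
For $x$ between $x_1$ and $x_2$ we have $qx\equiv q\theta+s\delta$ modulo $1$ for
some real $s\in[m_1,m_2]$. Since $|s|\leq R+q$, \eqref{phase} and \eqref{size}
give, for large $n$,
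$$|\sin2\pi qx|\geq2\|2qx\|_\T
\geq2\Big(\frac1{n^2}-\frac{2(R+q)}{q_{n+1}}\Big)\geq\frac1{n^2}.$$
Also $q\varepsilon\leq2\pi q^2e^{q/n^4-\beta q/2}=o(n^{-2})$. By Lemma
\ref{chambers},
$$|t'(x)|\geq4\pi q\lambda^q\big(|\sin2\pi qx|-q\varepsilon\big)
\geq n^{-2}q\lambda^q .$$
As $t$ is real and $|x_2-x_1|\geq|\delta|$, the mean value theorem gives
$|t(x_2)-t(x_1)|\geq n^{-2}q|\delta|\lambda^q$. This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $|y|$ be large, and let $n$ be the largest index with $4D_n\leq|y|$. Then
$n\to\infty$ as $|y|\to\infty$, and
$$4D_n\leq|y|<4D_{n+1}\leq R_n/2 .$$
Since $U$ is polynomially bounded, the function
$k\mapsto\|U(k)\|e^{-|k-y|/n^4}$ attains its maximum over $\Z$ at some $z$. By the
triangle inequality, $\|U(k)\|\leq e^{|k-z|/n^4}\|U(z)\|$ for all $k$, so $z$ is an
$n$-peak. Lemma \ref{peaks} shows that either $|z|<2D_n\leq|y|/2$ or
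$|z|>R_n\geq2|y|$.

In both cases $d=|z-y|$ satisfies $d\geq|y|/2$, and so $|z|\leq3d$. Comparing the
values of the function at $y$ and at $z$, we get
$$\|U(y)\|\leq\|U(z)\|e^{-d/n^4}\leq C(1+3d)^Ce^{-d/n^4}.$$
Since $d\geq q_n/n^3$, we have $n=O(\ln d)$. So for each $\gamma\in(0,1)$ the right
side is at most $e^{-(2d)^\gamma}\leq e^{-|y|^\gamma}$ once $|y|$ is large enough.
\end{proof}

\end{document}
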